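\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CJ}{\mathcal J}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ham}{\mathit{Ham}}
\newcommand{\Cont}{\mathit{Cont}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{Geometric Quantization and Sharp No Go Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The K\"ahler quantizations of a compact symplectic manifold at level $k$
are the fibers of a vector bundle over the space of compatible complex
structures. Ginzburg and Montgomery showed that near a complex structure
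with continuous Hamiltonian symmetries this bundle has no natural
projectively flat connection. We estimate how far from flat a natural
connection has to be. Measured against the $C^0$-norm, its projective
curvature is, for large $k$, at least a constant depending only on the
dimension. For a Hermitian connection it is at least $c/k$ against every
$C^s$-norm. The first bound is always of the right order, and so is the
second for large $s$ when $c_1$ is proportional to the symplectic class.
Without symmetries, natural projectively flat connections exist locally,
but they are far from the $L^2$-connection. The proofs rest on two ``no
go'' theorems for approximate representations of the Poisson algebra, one
of which answers a question of Charles and Polterovich.
\end{abstract}

\maketitle

\section{Introduction}

Dirac's rule asks that Poisson brackets be turned into commutators. On a
compact symplectic manifold $M$ it cannot be obeyed exactly: apart from
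characters, the Lie algebra $C^\infty(M)$ has no finite-dimensional
representations (see \cite{Av}, \cite{GM}, \cite{GGG}). It can be obeyed
approximately, as Toeplitz operators show. One is thus led to ask how small
the error can be.

The question has a geometric side. The holomorphic sections of the $k$th
power of the prequantum line bundle form a vector bundle $E_k$ over the
space of complex structures compatible with the symplectic form. A
connection on $E_k$ compares the quantizations obtained from different
complex structures, and it is called {\em natural} if it is invariant under
Hamiltonian symmetries. Ginzburg and Montgomery \cite{GM} observed that a
natural projectively flat connection would produce a representation of
$C^\infty(M)$. They concluded that there is no such connection near a
complex structure whose Hamiltonian stabilizer has positive dimension and
acts non-trivially on the quantum space.

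Later work dealt with particular connections. Foth and Uribe \cite{FU}
found the limit of the curvature of the $L^2$-connection as $k\to\infty$,
and it is not zero. Charles \cite{Ch} showed that the half-form correction
brings the curvature down to $O(1/k)$. Andersen and Rasmussen \cite{AR}
constructed natural Hitchin connections to which the theorem of \cite{GM}
applies. None of these results prevents some other natural connection from
being flat to all orders in $1/k$.

In this paper we bound from below the curvature of {\em all} natural
connections. There are two regimes. If the variations of the complex
structure are measured in the uniform norm, the curvature does not tend to
zero at all. If they are measured in a norm with many derivatives, the
curvature of a Hermitian connection can decay like $1/k$, but no faster. We
also show that the symmetry assumption of \cite{GM} is necessary. The
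statements are in Section \ref{sec:conn}.

The link with Dirac's rule is that a natural connection determines a linear
map from functions to matrices, and the curvature is the failure of this map
to preserve brackets. We therefore need no go theorems for approximate
representations; they are stated in Section \ref{sec:nogo} and proved in
Section \ref{sec:proofs}. The first comes from an induction on scales. The
second is obtained by showing that an approximate representation which is
too accurate must look, near one point of $M$, like the Weyl quantization of
polynomials of degree at most three. Groenewold's identity \cite{Gr} then
gives a contradiction. No Toeplitz structure is assumed, and this settles
a question on abstract quantizations left open in \cite{CP}.

\section{Natural Connections on the Vector Bundle of Quantizations}
\label{sec:conn}

Let $(M,\omega,J_0)$ be a compact connected K\"ahler manifold of complex
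dimension $n$, and let $L$ be a Hermitian line bundle with a connection of
curvature $-i\omega$. Our conventions are $\iota_{X_f}\omega=-df$ and
$\{f,g\}=X_fg$. The operators
$$
\rho(f)=\nabla^{L^k}_{X_f}+ikf
$$
then form a representation of $C^\infty(M)$ on the sections of $L^k$. It is
the infinitesimal action of the group $\Cont_0$ of automorphisms of $L$
isotopic to the identity, a central extension of $\Ham$.

Let $\CJ$ be the space of complex structures compatible with $\omega$. Since
$\CJ$ may be singular, smoothness on $\CJ$ and tangent vectors to $\CJ$
always refer to smooth finite-dimensional families. For large $k$, the
spaces of $J$-holomorphic sections of $L^k$ form a vector bundle $E_k$ over
a neighborhood of $J_0$. Denote its fiber over $J_0$ by $Q_k$, and the
orthogonal projections onto its fibers by $\Pi$. The {\em $L^2$-connection}
is $\nabla^0=\Pi\circ d$. A general connection is $\nabla=\nabla^0+a$, where
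the $\operatorname{End}E_k$-valued one-form $a$ is assumed to be continuous
in the tangent vector for the $C^\infty$-topology. As in \cite{GM}, we call
$\nabla$ natural if it is invariant under the local action of $\Cont_0$.
Unless we say so, $\nabla$ need not be Hermitian.

Let $F$ be the projective curvature of $\nabla$ at $J_0$, i.e., the
traceless part of the curvature. A tangent vector to $\CJ$ is a field of
endomorphisms of $TM$, and we set
$$
\|F\|_s=\sup_{A,B}\frac{\|F(A,B)\|}{\|A\|_{C^s}\|B\|_{C^s}} .
$$
Here and below, endomorphisms are given the operator norm. Finally, let $G$
be the identity component of the stabilizer of $J_0$ in $\Ham$. It is
generated by the Killing Hamiltonians, i.e., the functions $f$ with
$L_{X_f}J_0=0$.

\begin{theorem}\label{thm:main}
There is a constant $c_n>0$, depending only on $n$, such that the following
holds.
\begin{enumerate}
\item[(a)] Let $\dim G>0$. For all large $k$, every natural connection on
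$E_k$ satisfies
$$\|F\|_0\geq c_n .$$
The $L^2$-connection satisfies $\|F\|_0\leq 2n$.
\item[(b)] Let $\dim G>0$. For every $s$ there is $c>0$ such that, for all
large $k$, every natural Hermitian connection on $E_k$ satisfies
$$\|F\|_s\geq c/k .$$
If $c_1(M)\in\R[\omega]$ and $s$ is large enough, there are natural
Hermitian connections near $J_0$ with $\|F\|_s=O(1/k)$.
\item[(c)] Let $G$ be trivial. Then $E_k$ has a natural projectively flat
Hermitian connection near $J_0$. Nevertheless, the lower bounds of {\rm (a)}
and {\rm (b)} hold for large $k$ along any sequence $\nabla^0+a_k$ of
natural (respectively, natural Hermitian) connections such that
$\|a_k(L_{X_h}J_0)\|=o(k)$ for some non-constant function $h$.
\end{enumerate}
\end{theorem}

In particular, for large $k$, a natural projectively flat connection exists
near $J_0$ if and only if $G$ is trivial. For $S^2$, and more generally for
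a complex projective space, the least possible curvature of a natural
Hermitian connection is of order exactly $1$ in the first sense and exactly
$1/k$ in the second.

\subsection*{Remarks}
\begin{enumerate}
\item The proof also applies at each fixed level $k$ at which $E_k$ is
defined. If $G$ acts non-trivially on the projectivization of $Q_k$, then
\eqref{eq:min} below bounds $\|F\|_0$ from below by a positive number
independent of the connection. This contains Theorem 1 of \cite{GM}.

\item The lower bounds use only the directions tangent to the $\Ham$-orbit
of $J_0$. That a free orbit carries a natural projectively flat connection
was noted in \cite{GM}; part (c) extends it to a neighborhood.

\item The lower bounds hold, with the same proof, for sections of $L^k$
twisted by half-forms. Hence the rate $O(1/k)$ obtained in
\cite[Theorem 1.2]{Ch} cannot be improved by any other natural Hermitian
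connection when $\dim G>0$.
\end{enumerate}

\section{No Go Theorems}\label{sec:nogo}

In the next three statements, $(M,\omega)$ is any closed connected
symplectic manifold of dimension $2n$. Fix a compatible Riemannian metric,
put $|f|_2=\sup|\nabla^2f|$, and write $\bar f$ for the mean value of $f$.
The {\em defect} of a linear map $\mu$ from $C^\infty(M)$ to an algebra is
$$
F_\mu(f,g)=[\mu(f),\mu(g)]-\mu(\{f,g\}).
$$

\begin{theorem}\label{thm:gap}
There are constants $\eps_n>0$, depending only on $n$, and $C_M$, depending
only on $M$ and its metric, with the following property. Let $\mu$ be a
continuous linear map from $C^\infty(M)$ to a Banach algebra such that
$\mu(1)=0$ and
$$\|F_\mu(f,g)\|\leq\eps\,|f|_2|g|_2$$
for some $\eps\leq\eps_n$ and all $f,g$. Then $\|\mu(f)\|\leq C_M\eps|f|_2$
for all $f$.
\end{theorem}

\begin{theorem}\label{thm:rate}
Let $\mu_j\colon C^\infty(M)\to\mathfrak u(N_j)$ be continuous linear maps
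with $\mu_j(1)=0$ and $N_j\to\infty$. Assume that
$\liminf N_j^{-1/n}\|\mu_j(h)\|>0$ for some function $h$, and that for some
$r$ and all $f,g$,
$$\|F_{\mu_j}(f,g)\|\leq\eps_j\|f\|_{C^r}\|g\|_{C^r}.$$
Then $\liminf\eps_jN_j^{1/n}>0$.
\end{theorem}

The case $\eps=0$ of Theorem \ref{thm:gap} is the classical no go theorem
for bounded operators, which goes back to Avez \cite{Av}. Approximate
representations of $\mathfrak{su}(2)$ and of quantum tori were studied by
Ioos, Kazhdan, and Polterovich \cite{IKP}. Charles and Polterovich \cite{CP}
constructed ``fine'' quantizations, in which Dirac's rule holds with the
remainder $O(k^{-3})$. This shows that the exponent in Theorem
\ref{thm:rate} is optimal. They recall from \cite{Ch} that the remainder
cannot be $O(k^{-4})$ for K\"ahler quantizations, and point out that this is
unknown for abstract ones \cite[Section 1.2]{CP}. For continuous
quantization maps we obtain a stronger conclusion.

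\begin{corollary}
Let $q_k$ be continuous linear maps from $C^\infty(M)$ to Hermitian matrices
of size $O(k^n)$, with $q_k(1)=I$ and $\|q_k(f)\|\to\max|f|$ for all $f$.
Let $k\hbar_k\to1$. Then, for some $f$ and $g$, the norm of
$$
[q_k(f),q_k(g)]+i\hbar_k\,q_k(\{f,g\})
$$
is not $o(k^{-3})$.
\end{corollary}

\begin{proof}
Set $\mu_k(f)=i\hbar_k^{-1}q_k(f-\bar f)$, adding a zero block so that the
size is comparable to $k^n$. If the corollary failed, the bilinear maps
$kF_{\mu_k}$ would tend to zero pointwise. By the Banach--Steinhaus theorem
they would be uniformly bounded in some $C^{r-1}$-norm. By the
Arzel\`a--Ascoli theorem they would then tend to zero uniformly on the unit
ball of $C^r$, contrary to Theorem \ref{thm:rate}.
\end{proof}

We return to the K\"ahler setting and deduce Theorem \ref{thm:main}. The
following facts about the Toeplitz operators $T_k(f)=\Pi f\Pi$ on $Q_k$ will
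be used.
\begin{itemize}
\item[(T1)] $\|T_k(f)\|\to\max|f|$, $\ \tr T_k(f)/\dim Q_k\to\bar f$, and
$ik[T_k(f),T_k(g)]=T_k(\{f,g\})+O(k^{-1})$; see \cite{BMS}.
\item[(T2)] $\Pi\rho(f)\Pi=iT_k(kf+D_0f)$, where $D_0$ is a constant
multiple of the Laplacian; see \cite{Tu}.
\item[(T3)] There are constant multiples $D_1$ of the Laplacian and
$\omega_1$ of the Ricci form such that $\Op_k(f)=T_k(f+k^{-1}D_1f)$
satisfies
$$
ik[\Op_k(f),\Op_k(g)]=\Op_k(\{f,g\})-k^{-1}T_k(\omega_1(X_f,X_g))+O(k^{-2});
$$
see \cite{Ch} and \cite[Section 2]{CP}.
\end{itemize}

Consider the vector fields $\eta_f(J)=-L_{X_f}J$ on $\CJ$. The Lie algebra
of $\Cont_0$ acts on sections of $E_k$ by $\CL_f=\rho(f)+\eta_f$. For a
connection $\nabla=\nabla^0+a$ we have
$$
\CL_f=\nabla_{\eta_f}+\nu(f),\qquad \nu(f)=\Pi\rho(f)\Pi-a(\eta_f).
$$
If $\nabla$ is natural, then $[\CL_f,\nabla_{\eta_g}]=\nabla_{\eta_{\{f,g\}}}$,
and so $[\CL_f,\nu(g)]=\nu(\{f,g\})$. The curvature on $\eta_f,\eta_g$ is
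therefore
$$
[\CL_f-\nu(f),\CL_g-\nu(g)]-\CL_{\{f,g\}}+\nu(\{f,g\})
=[\nu(f),\nu(g)]-\nu(\{f,g\}).
$$
Let $\mu(f)$ be the traceless part of $\nu(f)$ at $J_0$. Then $\mu(1)=0$ and
\begin{equation}\label{eq:curv}
F(\eta_f,\eta_g)=F_\mu(f,g).
\end{equation}
This is Wang's description of invariant connections \cite{Wa}. We also need
its converse, whose proof uses the slice argument familiar from \cite{FS}.

\begin{lemma}\label{lem:ext}
Let $\mu\colon C^\infty(M)\to\mathfrak{su}(Q_k)$ be a continuous
$G$-equivariant linear map which agrees with the traceless part of $\rho$ on
Killing Hamiltonians. Then $E_k$ has a natural Hermitian connection near
$J_0$ with $F(A,B)=F_\mu(f_A,f_B)$, where
$\|f_A\|_{C^s}\leq C_s\|A\|_{C^s}$ for $s\geq2$ and $C_s$ does not depend on
$k$. If $F_\mu=0$, this connection is projectively flat.
\end{lemma}

\begin{proof}
Let $Sf=L_{X_f}J_0=[J_0,\nabla X_f]$. The symbol of $S$ is injective, since
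a real operator of rank one cannot commute with $J_0$. Thus $S^*S$ is
elliptic, and its kernel $\mathfrak k$ consists of the Killing Hamiltonians.
Define $a(\eta_f)$ at $J_0$ as the traceless part of $\Pi\rho(f)\Pi-\mu(f)$.
This vanishes for $f\in\mathfrak k$ and is $G$-equivariant. Hence it extends
to an invariant form along the local orbit of $J_0$, and we obtain a natural
Hermitian connection there satisfying \eqref{eq:curv}.

For small $f\in\mathfrak k^\perp$, let $\phi_f$ be the Hamiltonian
diffeomorphism with generating function $f$ in a Weinstein chart. Consider
the equation
$$S^*(\phi_f^*J-J_0)=0 .$$
Its left-hand side lies in $\mathfrak k^\perp$, and its linearization in $f$
at $(0,J_0)$ is $\pm S^*S$. By the implicit function theorem, with
$f\in C^{4,1/2}$ and $J\in C^6$, it has a unique small solution for $J$ near
$J_0$. By elliptic regularity the solution is smooth, also in parameters.
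Put $\pi(J)=(\phi_f)_*J_0$. An element of the local group $\Ham$ can be
written as $\phi_f\gamma$ with $\gamma\in G$, and the equation is unaffected
by the factor $\gamma$. So $\pi$ is a locally equivariant retraction onto
the orbit. Its differential sends $A$ to $\eta_{f_A}$, where
$f_A=-(S^*S)^{-1}S^*A$.

Near $J_0$, the unitary part of the orthogonal projection from the fiber
over $\pi(J)$ to the fiber over $J$ is an equivariant isomorphism
$\pi^*E_k\cong E_k$. Pulling back by $\pi$ the connection on the orbit gives
the required connection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Lower bounds.} If $\dim G>0$, choose a non-constant Killing Hamiltonian
$h$; then $a(\eta_h)=0$ at $J_0$ for every connection. In case (c), take the
given $h$. In both cases, (T1) and (T2) give
\begin{equation}\label{eq:size}
\|\mu(h)\|\geq k\max|h-\bar h|-o(k).
\end{equation}
Since $|Sf|\leq2|\nabla^2f|$, equation \eqref{eq:curv} yields
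$\|F_\mu(f,g)\|\leq4\|F\|_0|f|_2|g|_2$. By Theorem \ref{thm:gap},
\begin{equation}\label{eq:min}
\|F\|_0\geq\min\Bigl\{\frac{\eps_n}{4},\frac{\|\mu(h)\|}{4C_M|h|_2}\Bigr\},
\end{equation}
and we may take $c_n=\eps_n/4$.

For a Hermitian connection, $\mu$ takes values in $\mathfrak{su}(Q_k)$ and
$\|F_\mu(f,g)\|\leq C\|F\|_s\|f\|_{C^{s+2}}\|g\|_{C^{s+2}}$. As $\dim Q_k$
is comparable to $k^n$, a sequence of such connections with $k\|F\|_s\to0$
would contradict \eqref{eq:size} and Theorem \ref{thm:rate}.

{\it The $L^2$-connection.} Its curvature is
$\Pi[\dot\Pi_A,\dot\Pi_B]\Pi$. Let $u_t$ be $J_t$-holomorphic sections, with
$\dot J=A$ at $t=0$. Differentiating the Cauchy--Riemann equation gives
$\bar\partial\dot u=-\frac i2\nabla u\circ A$. The Bochner--Kodaira formula
gives $\|\nabla u\|^2=nk\|u\|^2$ for $u\in Q_k$, and
$\|\bar\partial v\|^2\geq(k-C)\|v\|^2$ for $v\perp Q_k$. Since
$\dot\Pi_Au=(1-\Pi)\dot u$, we obtain
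$$
\|\dot\Pi_A\|^2\leq\frac{nk}{4(k-C)}\|A\|_{C^0}^2 .
$$
Taking the traceless part at most doubles the norm, so
$\|F\|_0\leq nk/(k-C)\leq2n$ for large $k$.

{\it Sharpness in {\rm (b)}.} We use the correction of \cite[Section 2]{CP}
and check that it is compatible with $G$. Write
$\omega_1=\kappa\omega+d\sigma$, where $\kappa\in\R$ and $\sigma$ is
invariant under holomorphic isometries. The operator
$D_2f=\kappa f+\sigma(X_f)$ satisfies
$$\{D_2f,g\}+\{f,D_2g\}-D_2\{f,g\}=\omega_1(X_f,X_g).$$
Put $D=D_1+D_2$ and $Y_k(f)=T_k(kf+Df)$. By (T1) and (T3),
$$i[Y_k(f),Y_k(g)]=Y_k(\{f,g\})+O(k^{-1}).$$
If $f$ is a Killing Hamiltonian, equivariance gives the exact relation
$[\rho(f),Y_k(g)]=Y_k(\{f,g\})$. Subtracting the two relations and using
(T1) and (T2), we find that $\{(D-D_0)f,g\}=0$ for all $g$. So $(D-D_0)f$ is
constant, and Lemma \ref{lem:ext} applies to the traceless part $\mu_k$ of
$iY_k$. By the Banach--Steinhaus theorem,
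$\|F_{\mu_k}(f,g)\|\leq Ck^{-1}\|f\|_{C^s}\|g\|_{C^s}$ for large $s$. Hence
$\|F\|_s=O(1/k)$.

{\it Existence in {\rm (c)}.} Apply Lemma \ref{lem:ext} to $\mu=0$.
\end{proof}

\section{Proofs of the No Go Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:gap}}
We may assume that $\eps>0$. Let $m(\delta)$ be the supremum of $\|\mu(f)\|$
over the functions $f$ with $\bar f=0$ and $|f|_2\leq1$ which are supported
in some ball of radius $\delta$.

First we show that $m(\delta)\to0$ as $\delta\to0$. Choose functions $z_a$
embedding $M$ in a Euclidean space. Solve
$\operatorname{div}\nabla u=f-\bar f$ and write
$\nabla u=\sum f_aX_{z_a}$. Then
$$
f-\bar f=\sum_a\{z_a,f_a\},\qquad
\|f_a\|_{C^{l+1,1/2}}\leq C\|f\|_{C^{l,1/2}} .
$$
Hence $\|\mu(f)\|\leq C_\mu\max_a(\|\mu(f_a)\|+|f_a|_2)$, where $C_\mu$
depends on $\mu$. So, for $l\geq1$, if $\mu$ is bounded in the
$C^{l+1,1/2}$-norm, it is bounded in the $C^{l,1/2}$-norm. By descending
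induction, $\mu$ is bounded in the $C^{1,1/2}$-norm. Therefore
$m(\delta)=O(\delta^{1/2})$.

Next we claim that, for $\delta$ at most some $\delta_0$ depending only on
$M$ and the metric,
\begin{equation}\label{eq:rec}
m(\delta)\leq C_n\bigl(m(\delta/2)^2+\eps\bigr).
\end{equation}
On a small scale the metric is almost Euclidean in a Darboux chart. The
rescaling $f\mapsto\delta^2f(\cdot/\delta)$ preserves both the bracket and
the Euclidean seminorm $|f|_2$. Thus it suffices to consider the unit ball
in $\R^{2n}$. A function $f$ of zero mean supported there is
$\sum\partial_bf_b$, where the $f_b$ are supported in a fixed cube and
$\|f_b\|_{C^2}\leq C_n|f|_2$; this is the Poincar\'e lemma with compact
supports. By a partition of unity, $f$ is a sum of a bounded number of terms
$\partial_bu$, with $u$ supported in a ball of radius $1/10$. Each term
equals $\{u,v\}$, where $v$ is a linear function cut off within the
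concentric ball of radius $1/5$. Subtract from $u$ and $v$ multiples of two
bump functions with disjoint supports in the shell between the radii $1/5$
and $2/5$. This makes the means zero and does not change the bracket. Since
$\|\mu(\{u,v\})\|\leq2\|\mu(u)\|\|\mu(v)\|+\eps|u|_2|v|_2$, we obtain
\eqref{eq:rec}.

Let $\eps_n=1/(4C_n^2)$. By \eqref{eq:rec}, $m(\delta/2)\leq2C_n\eps$
implies $m(\delta)\leq2C_n\eps$. The former holds for small $\delta$, so
$m(\delta_0)\leq2C_n\eps$. Finally, $f-\bar f$ is a sum of a fixed number of
functions of zero mean, supported in balls of radius $\delta_0$, with
seminorms $O(|f|_2)$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}
Assume the contrary and pass to a subsequence along which
$\eps_jN_j^{1/n}\to0$. We drop the index $j$. All limits and all symbols $O$
and $o$ refer to a fixed free ultrafilter. Thus bounded sequences converge,
and a choice among finitely many alternatives can be made independently of
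$j$. Put $Y=-i\mu$ and $\Lambda=\|Y(h)\|$. Then $\Lambda\to\infty$,
$N=O(\Lambda^n)$, the operators $Y(f)$ are Hermitian, and
\begin{equation}\label{eq:comm}
i[Y(f),Y(g)]=Y(\{f,g\})+O(\eps\|f\|_{C^r}\|g\|_{C^r}).
\end{equation}
Suppose that $f\circ\phi_t$ solves $\dot f_t=\{g_t,f_t\}$, where $g_t$ is
bounded in $C^{r+1}$. Solve $\dot U_t=iY(g_t)U_t$ with $U_0=I$ and
differentiate $U_t^*Y(f_t)U_t$. As in the Egorov theorem of \cite{CP}, we
find that $\phi=\phi_1$ and the unitary operator $U_\phi=U_1$ satisfy
\begin{equation}\label{eq:egorov}
Y(f\circ\phi)=U_\phi Y(f)U_\phi^*+O(\eps\|f\|_{C^r}).
\end{equation}

\step{Step 1: One function controls all the others.}
We claim that
\begin{equation}\label{eq:apriori}
\|Y(f)\|\leq C\Lambda\|f\|_{C^{r+3}} .
\end{equation}
(Compare with the study of invariant norms in \cite{BO}.) Since $h$ is not
constant, it is linear in some Darboux chart. Let $B$ be a small ball
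centered at the origin of the chart. Let $u$ be supported in $B$ and have a
fixed small $C^{r+3}$-norm. Near $4B$, the field $X_{h+tu}$ is close to a
non-zero constant field. Integrating along its trajectories, we solve
$\{g_t,h+tu\}=u$ there, with $g_t$ small in $C^{r+2}$. After cutting off
$g_t$, Moser's argument gives $\phi$ with $h\circ\phi=h+u$ on $4B$. By
\eqref{eq:egorov}, the function $w=h\circ\phi-h$ satisfies
$Y(w)=O(\Lambda)$.

For $y\in B$, let $\tau_y$ be a Hamiltonian diffeomorphism supported in $4B$
and equal to the translation by $y$ on $2B$. Then
$w\circ\tau_y-w=u(\cdot+y)-u$. By \eqref{eq:egorov} and homogeneity,
$$
\|Y(u(\cdot+y)-u)\|\leq C\Lambda\|u\|_{C^{r+3}}
$$
for all $u$ supported in $B$. Let $\beta$ be a bump function in $B$ with
integral one. If $\bar u=0$, then
$$
u=\int u(y)\bigl(\beta(\cdot-y)-\beta\bigr)\,dy
-\int\beta(y)\bigl(u(\cdot-y)-u\bigr)\,dy,
$$
which proves \eqref{eq:apriori} for $u$. The general case follows from
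\eqref{eq:egorov}: cover $M$ by finitely many Hamiltonian images of $B$ and
split $f-\bar f$ into functions of zero mean supported in them.

\step{Step 2: A coherent state.}
Let $\CE$ be a real Sobolev Hilbert space embedded in $C^{r+5}$. Extend $Y$
to $\CE$, so that $\|Y(f)\|\leq C_1\Lambda\|f\|_\CE$. We shall find a unit
vector $\psi$ and a functional $\lambda\in\CE^*$ of norm $O(\Lambda)$ with
\begin{equation}\label{eq:coh}
\|(Y(g)-\lambda(g))\psi\|\leq C\Lambda^{1/2}\|g\|_\CE
\quad\text{for all } g\in\CE .
\end{equation}
We use a quadratic penalty, as in smooth variational principles \cite{BP}.
Let $e(f)$ be the largest eigenvalue of $Y(f)$. Changing the sign of $h$, we
may assume that $e(h)=\Lambda$. Put $K=2C_1^2$. Since $Y$ has finite rank,
$e$ is weakly continuous, and $e(f)-K\Lambda\|f-h\|_\CE^2$ attains its
maximum at some $f$. Comparison with $h$ gives $\|f-h\|_\CE\leq C_1/K$.

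Let $\lambda(g)=2K\Lambda\langle f-h,g\rangle_\CE$ and $H_0=e(f)-Y(f)\geq0$,
and let $\psi$ be a unit vector in $\ker H_0$. For $\|g\|_\CE=1$ and
$Z=Y(g)-\lambda(g)$, maximality implies that
$$
tZ\leq H_0+K\Lambda t^2\quad\text{for all } t\in\R .
$$
Letting $t\to0$, we see that $\lambda(g)=\langle\psi,Y(g)\psi\rangle$.
Taking $t=\pm\Lambda^{-1/2}$, we obtain $\pm Z\leq\Lambda^{1/2}(H_0+K)$, and
hence $\|(H_0+K)^{-1/2}Z\psi\|^2\leq K\Lambda$. On the other hand, by
\eqref{eq:comm} and \eqref{eq:apriori},
$$
\langle Z\psi,H_0Z\psi\rangle=\tfrac12\langle\psi,[Z,[H_0,Z]]\psi\rangle
=O(\Lambda).
$$
The Cauchy--Schwarz inequality now gives
$\|Z\psi\|^4\leq K\Lambda\,(O(\Lambda)+K\|Z\psi\|^2)$, which proves
\eqref{eq:coh}. Moreover,
$$
\lambda(h)=e(f)-2K\Lambda\|f-h\|_\CE^2\geq\Lambda-K\Lambda\|f-h\|_\CE^2
\geq\Lambda/2 .
$$
So the weak limit $\lambda_\infty$ of $\lambda/\Lambda$ is a distribution
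with $\lambda_\infty(1)=0$ and $\lambda_\infty(h)\neq0$.

\step{Step 3: Counting states.}
Let $f_1,\dots,f_d$ and $g_1,\dots,g_d$ be smooth functions such that the
matrix $\lambda_\infty(\{f_a,g_b\})$ is invertible. Let $\phi_t$ be the
time-one flow of $\sum t_af_a$, where $t$ ranges over a fixed, arbitrarily
small ball in $\R^d$. By \eqref{eq:egorov}, the pair
$\psi_t=U_{\phi_t}^*\psi$, $\lambda_t(g)=\lambda(g\circ\phi_t)$ satisfies
\eqref{eq:coh} uniformly in $t$. Hence
$$
H_t=\Lambda^{-1}\sum_b\bigl(Y(g_b)-\lambda_t(g_b)\bigr)^2
$$
satisfies $\langle\psi_t,H_t\psi_t\rangle\leq R$ for some constant $R\geq1$.
Let $V_t\neq0$ be the spectral subspace of $H_t$ for $[0,8R]$. We claim that
\begin{equation}\label{eq:count}
\min_t\dim V_t=O(N\Lambda^{-d/2}).
\end{equation}

The maps $t\mapsto\Lambda^{-1}(\lambda_t(g_b))_b$ are bounded in $C^2$, and
their differentials at $0$ tend to an invertible matrix. So the points
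$y(t)=(\lambda_t(g_b))_b$ fill a ball of radius $c\Lambda$. With
$\sigma=(8R\Lambda)^{1/2}$, this ball contains at least $c'\Lambda^{d/2}$
points of the lattice $4d\sigma\mathbb Z^d$. For a lattice point $y$, let
$\Pi_b$ be the spectral projection of $Y(g_b)$ for
$[y_b-2d\sigma,y_b+2d\sigma)$, and put $B_y=\Pi_d\cdots\Pi_1$. (This is the
usual device of sequential measurements.) Summing over one coordinate at a
time gives $\sum_yB_y^*B_y=I$. If $y=y(t)$ and $v\in V_t$, then
$\|(1-\Pi_b)v\|\leq\|v\|/2d$, so that $\|B_yv\|\geq\|v\|/2$. Thus
$\tr B_y^*B_y\geq\frac14\dim V_t$, and \eqref{eq:count} follows.

Since $N=O(\Lambda^n)$, we conclude that $d\leq2n$. In other words, the
kernel $\mathfrak s$ of the form $\lambda_\infty(\{\cdot,\cdot\})$ has
codimension at most $2n$. Let $\Sigma_0\neq\emptyset$ be the set of points
near which $\lambda_\infty$ is not a constant multiple of the Liouville
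measure. Every neighborhood of such a point supports a function not in
$\mathfrak s$, and functions of this kind with disjoint supports are
independent modulo $\mathfrak s$. So $\Sigma_0$ is finite. The flow of any
$g\in\mathfrak s$ preserves $\lambda_\infty$, and therefore $dg=0$ on
$\Sigma_0$. The bound on the codimension forces $\Sigma_0=\{x_0\}$ and
$\mathfrak s=\{g\mid dg(x_0)=0\}$. Up to a multiple of the Liouville
measure, $\lambda_\infty$ is then a distribution supported at $x_0$ and
invariant under the linear symplectic group. Hence
\begin{equation}\label{eq:dirac}
\lambda_\infty(g)=m_0\,(g(x_0)-\bar g),\qquad m_0\neq0 .
\end{equation}
Replacing $Y$ by minus its complex conjugate if necessary, we may assume
that $m_0>0$.

Now let $g_1,\dots,g_{2n}$ be smooth functions equal to Darboux coordinates
$x_1,\dots,x_{2n}$ on a ball around $x_0$, and let $f_b=g_b$. Then
\eqref{eq:count} gives $\Lambda^n=O(N)$, and so
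\begin{equation}\label{eq:small}
\eps=o(1/\Lambda).
\end{equation}
It also gives a value of $t$ with $\dim V_t=O(1)$. Replace $(\psi,\lambda)$
by $(\psi_t,\lambda_t)$. Then \eqref{eq:coh} and \eqref{eq:dirac} still
hold, with a new point $x_0$ inside the same coordinate ball. Put
$$
\xi(g)=\Lambda^{-1/2}\bigl(Y(g)-\lambda(g)\bigr),\qquad
H=\sum_b\xi(g_b)^2 .
$$
The operator $H$ has $O(1)$ eigenvalues in $[0,8R]$, counted with
multiplicity, and $\langle\psi,H\psi\rangle\leq R$.

\step{Step 4: Almost invariant subspaces.}
In this step the family $(g_b)$ may be enlarged by finitely many fixed
functions; this only increases $H$. Write $\xi_b=\xi(g_b)$ and
$D_b=\{g_b,\cdot\}$. Let $P$ be the spectral projection of $H$ for
$[0,\theta]$, where $\theta\leq7R$ and $H$ has no eigenvalue in
$(\theta,\theta+c)$ for a fixed $c>0$. Such a $\theta$ can be found in any
fixed interval, and the rank of $P$ is bounded. For every operator $X$,
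\begin{equation}\label{eq:off}
\|(1-P)XP\|\leq C\max_b\bigl(\|[\xi_b,X]P\|+\|[\xi_b,[\xi_b,X]]P\|\bigr).
\end{equation}
Indeed, if $Hv=\theta_0v$ with $\theta_0\leq\theta$, then
$$
(H-\theta_0)Xv=\sum_b\bigl(2\xi_b[\xi_b,X]-[\xi_b,[\xi_b,X]]\bigr)v,
$$
and $(1-P)(H-\theta_0)^{-1}\xi_b$ is bounded because $\xi_b^2\leq H$.

Let $u$ be bounded in $C^\infty$. Since $\|\xi_b\|=O(\Lambda^{1/2})$,
\eqref{eq:comm} and \eqref{eq:off} give
$$
\|(1-P)Y(u)P\|\leq C\max_b\bigl(\Lambda^{-1/2}\|Y(D_bu)P\|
+\Lambda^{-1}\|Y(D_b^2u)P\|\bigr)+O(\eps).
$$
This has the following consequence.
\begin{itemize}
\item[$(*)$] If $\|Y(v)P\|\leq C\|(1-P)Y(v)P\|+o(1/\Lambda)$ for all
$v=D_{b_1}\cdots D_{b_l}u$ with $0\leq l\leq4$, then $Y(u)P=o(1/\Lambda)$.
\end{itemize}
To see this, let $\alpha_l$ be the maximum of
$\|Y(D_{b_1}\cdots D_{b_l}u)P\|$. Then $\alpha_5,\alpha_6=O(\Lambda)$ and,
for $l\leq4$,
$$\alpha_l\leq C(\Lambda^{-1/2}\alpha_{l+1}+\Lambda^{-1}\alpha_{l+2})
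+o(1/\Lambda).$$
Therefore $\alpha_0=O(\Lambda^{-3/2})+o(1/\Lambda)$.

\step{Step 5: Localization at finitely many points.}
Take the original family $g_1,\dots,g_{2n}$ and $\theta\in[6R,7R]$. Call an
open ball in $M$ {\em empty} if $PY(\{v,v'\})P=o(1/\Lambda)$ for all fixed
$v,v'$ supported in it. The linear map
$$
\Gamma(u)=\bigl(PY(D_{b_1}\cdots D_{b_l}u)P\bigr)_{0\leq l\leq4}
$$
takes values in a real space of dimension at most some fixed $p$. We claim
that among any $2p+1$ disjoint balls at least one is empty. The argument is
a quantitative form of the use of disjoint supports in \cite{SP}.

Suppose that a pair $v_i,v_i'$ shows that the $i$th ball is not empty. Among
the vectors $\Gamma(v_i)$, choose a basis of their span of maximal volume,
indexed by a set $I$. By Cramer's rule, every $\Gamma(v_i)$ is a combination
of this basis with coefficients of absolute value at most one. Do the same
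for the vectors $\Gamma(v_i')$ with $i\notin I$, obtaining a set $I'$. Pick
$i\notin I\cup I'$. There are functions
$$
u=v_i-\sum_{a\in I}c_av_a,\qquad u'=v_i'-\sum_{a\in I'}c_a'v_a'
$$
in $\ker\Gamma$ with $|c_a|,|c_a'|\leq1$. By $(*)$, both $Y(u)P$ and
$Y(u')P$ are $o(1/\Lambda)$. Since the balls are disjoint,
$\{u,u'\}=\{v_i,v_i'\}$. Now \eqref{eq:comm} and \eqref{eq:small} give
$PY(\{v_i,v_i'\})P=o(1/\Lambda)$, a contradiction.

Hence only finitely many points lie in no empty ball. Let $\Sigma$ consist
of these points and $x_0$. Call a function {\em null} if it has zero mean
and vanishes near $\Sigma$. Null functions form a Lie ideal. Since
$M\setminus\Sigma$ is connected, a null function is the divergence of a
vector field with compact support in $M\setminus\Sigma$. By a partition of
unity, it is a finite sum of brackets of functions supported in empty balls.
Thus $PY(u)P=o(1/\Lambda)$ for every null $u$, and by $(*)$,
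\begin{equation}\label{eq:null}
Y(u)P=o(1/\Lambda)\quad\text{for every null } u .
\end{equation}

Choose a function $\chi$ supported in the coordinate ball, equal to $1$ near
$x_0$, and vanishing near the other points of $\Sigma$. Choose a function
$\beta$ of mean one vanishing near $\Sigma$. For a polynomial $a$ in
$x_1,\dots,x_{2n}$, set $\tilde a=\chi a-\overline{\chi a}\,\beta$. Then the
functions
\begin{equation}\label{eq:tilde}
\{\tilde a,\tilde a'\}-\widetilde{\{a,a'\}}
\quad\text{and}\quad
\{g_b,\tilde a\}-\widetilde{\{x_b,a\}}
\end{equation}
are null.

Add to the family $(g_b)$ the functions $\delta\tilde1$ and
$\delta\tilde x_b$. By \eqref{eq:coh}, we can fix $\delta>0$ so small that
the new operator $H'\geq H$ satisfies $\langle\psi,H'\psi\rangle\leq2R$. Let
$P'\neq0$ be its projection as in Step 4, with $\theta'\in[2R,3R]$. For $v$
in the range of $P'$ we have $\langle v,Hv\rangle\leq3R\|v\|^2$, and so
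$\|Pv\|^2\geq\frac12\|v\|^2$. For null $u$ it follows that
$$
\|P'Y(u)P'\|\leq\sqrt2\,\|PP'Y(u)P'\|
\leq\sqrt2\,\bigl(\|PY(u)\|+\|(1-P')Y(u)P'\|\bigr).
$$
By \eqref{eq:null} and $(*)$, the estimate \eqref{eq:null} holds for $P'$ as
well. From now on we use the enlarged family and write $P$ for $P'$.

\step{Step 6: Rescaling.}
Call a linear combination of the $\xi_b$ with bounded coefficients a
{\em letter}, and a product of letters a {\em word}. We have
\begin{equation}\label{eq:words}
wP=O(1)\quad\text{for every word $w$ of length at most } 4 .
\end{equation}
For length one this follows from $\xi_b^2\leq H'$. By \eqref{eq:comm}, an
iterated commutator of $l\geq2$ letters has norm
$O(\Lambda^{1-l/2}+\eps\Lambda^{l/2-2})$, which is bounded for $l\leq6$.
Moving commutators to the left, we can therefore write $[\xi_b,w]$ and
$[\xi_b,[\xi_b,w]]$ as sums of bounded operators times words shorter than
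$w$. By induction and \eqref{eq:off}, $(1-P)wP=O(1)$. Splitting $w$ into two
shorter words gives $PwP=O(1)$, which proves \eqref{eq:words}.

Let $\CR$ stand for any operator of the form $Y(u)+O(\eps)$, where $u$ is
bounded in a fixed finite-dimensional space of (complex-valued) null
functions. Then $\CR P=o(1/\Lambda)$, and $[\xi,\CR]=\Lambda^{1/2}\CR$ for
every letter $\xi$. Hence, for words $w,w'$ of total length $l$,
\begin{equation}\label{eq:R}
w\,\CR\,w'P=o(\Lambda^{l/2-1}).
\end{equation}

Put $m=\lambda(\tilde1)$ and $c_b=\lambda(\tilde x_b)/m$. By
\eqref{eq:dirac}, $m/\Lambda\to m_0>0$ and the $c_b$ are bounded. For a
polynomial $a$, define
$$
\hat a=m^{-1}Y(\tilde a_m),\qquad a_m(x)=a\bigl(m^{1/2}(x-c)\bigr).
$$
The operators $\Lambda^{1/2}(\hat1-I)$ and $\hat\ell$, for linear forms
$\ell$, are letters. If $a$ and $a'$ are homogeneous of degrees $d$ and
$d'$, then \eqref{eq:comm} and \eqref{eq:tilde} give
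\begin{align}
i[\hat a,\hat a']&=\widehat{\{a,a'\}}+\Lambda^{(d+d')/2-2}\,\CR,
\label{eq:hat}\\
i[\xi,\hat a]&=\widehat{\partial_\xi a}+\Lambda^{(d-3)/2}\,\CR .
\label{eq:hat2}
\end{align}
In the second formula $\xi$ is any letter and $\partial_\xi$ is a constant
vector field with bounded coefficients.

Let $W(a)$ be the symmetrized product of the operators $\hat x_b$
corresponding to $a$, so that $W(\ell^d)=\hat\ell^d$. Put
$\Theta(a)=\hat a-W(a)$. We claim that, for $a$ homogeneous of degree
$d=1,2,3$ and every letter $\xi$,
\begin{equation}\label{eq:weyl}
\Theta(a)P\to0\quad\text{and}\quad[\xi,\Theta(a)]P\to0 .
\end{equation}
For $d=1$ we have $\Theta(a)=0$. We argue by induction on $d$; by linearity
it suffices to treat $a=\ell^d$. By \eqref{eq:hat2},
$$
i[\xi,\Theta(\ell^d)]=d\,(\partial_\xi\ell)\,\Theta(\ell^{d-1})+X .
$$
Here $X$ is a sum of terms of three kinds: $\Lambda^{-1/2}w$ with $w$ of
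length $d$; $\Lambda^{-1}w\CR w'$ with total length $d-1$; and
$\Lambda^{(d-3)/2}\CR$. By \eqref{eq:words} and \eqref{eq:R}, $XP\to0$ and
$[\xi',X]P\to0$ for every letter $\xi'$. Together with the induction
hypothesis, this proves the second assertion of \eqref{eq:weyl} and shows
that $[\xi',[\xi,\Theta(a)]]P\to0$. So \eqref{eq:off} gives
$(1-P)\Theta(a)P\to0$ for all homogeneous $a$ of degree $d$.

It remains to estimate $P\Theta(\ell^d)P$. Choose a linear form $\ell'$ with
$\{\ell',\ell\}=1$ and let $a'=\ell\ell'$. Then $\{a',\ell\}=\ell$ and
$\{a',a\}=d\,a$. By \eqref{eq:hat} and \eqref{eq:R},
$$
i[\hat a',\Theta(a)]P=d\,\Theta(a)P+o(1).
$$
Furthermore, $P[W(a'),\Theta(a)]P\to0$. This follows from the Leibniz rule,
\eqref{eq:words}, and the second assertion of \eqref{eq:weyl} together with
its adjoint. We already know that $(1-P)\Theta(a)P$ and $(1-P)\Theta(a')P$
tend to zero. Therefore the Hermitian matrices $A=P\Theta(a)P$ and
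$A'=P\Theta(a')P$ satisfy
$$i[A',A]=d\,A+o(1).$$
Multiply by $A$ and take the trace. Since $\tr(A[A',A])=0$ and the rank of
$P$ is bounded, $A\to0$. This proves \eqref{eq:weyl}.

\step{Step 7: Groenewold's identity.}
Let $q,p$ be linear forms with $\{q,p\}=1$. Then
$\frac19\{q^3,p^3\}=\frac13\{q^2p,qp^2\}$. By \eqref{eq:hat} and
\eqref{eq:R},
$$
P\Bigl(\tfrac i9\bigl[\widehat{q^3},\widehat{p^3}\bigr]
-\tfrac i3\bigl[\widehat{q^2p},\widehat{qp^2}\bigr]\Bigr)P
=\Lambda\,P\CR P\to0 .
$$
By \eqref{eq:words} and \eqref{eq:weyl}, we may replace each of the four
Hermitian operators $\hat a$ by $W(a)$. Thus $P\Omega P\to0$, where
$$
\Omega=\tfrac i9[W(q^3),W(p^3)]-\tfrac i3[W(q^2p),W(qp^2)].
$$
If the relation $i[\hat q,\hat p]=I$ were exact, $\Omega$ would equal
$-\frac13I$; this is Groenewold's computation \cite{Gr}. Consequently,
$\Omega+\frac13I$ is a fixed linear combination of terms
$w(i[\hat q,\hat p]-I)w'$, with $w,w'$ of total length at most four. We have
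$$i[\hat q,\hat p]-I=(\hat1-I)+\Lambda^{-1}\CR .$$
The first summand contributes $\Lambda^{-1/2}$ times words of length at most
five, and these words are bounded between two copies of $P$ by
\eqref{eq:words}. The second contributes $o(1)$ by \eqref{eq:R}. Hence
$P\Omega P=-\frac13P+o(1)$. As $P\neq0$, this is a contradiction. \qed

\section{Concluding Remarks}

Theorem \ref{thm:main} does not determine the order of the least curvature
in every case. When $c_1(M)$ is not proportional to $[\omega]$ and no
half-form correction is made, the term $\omega_1$ in (T3) cannot be removed
by the construction of Section \ref{sec:nogo}. For such manifolds with
$\dim G>0$, we have proved only that the infimum of $\|F\|_s$ over natural
Hermitian connections lies between $c/k$ and a constant.
\begin{itemize}
\item Is this infimum bounded away from zero as $k\to\infty$?
\end{itemize}

The proof of Theorem \ref{thm:rate} uses unitarity throughout, and it uses
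the relation between $N_j$ and $\|\mu_j(h)\|$ to count states. Theorem
\ref{thm:gap} needs neither assumption.
\begin{itemize}
\item Does the lower bound in Theorem \ref{thm:main}(b) hold for connections
which are not Hermitian?
\item In Theorem \ref{thm:rate}, is $\eps_j\|\mu_j(h)\|$ bounded away from
zero whenever $\|\mu_j(h)\|\to\infty$, regardless of the dimensions?
\end{itemize}

\end{document}
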